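\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,geometry,titlesec,hyperref}
\numberwithin{equation}{section}
\titleformat*{\section}{\centering\bfseries}
\titleformat*{\subsection}{\itshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
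\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{Persistence of relative equilibria at singular momentum under explicit symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fontaine and Montaldi used the equivariant Lyusternik-Schnirelmann category to count the relative equilibria that survive when the symmetry of a hamiltonian system is broken to a subgroup. Their theorem requires a regular value of the momentum map of the subgroup, and a velocity fixed by the stabilizer of the momentum. We remove both assumptions for nondegenerate relative equilibria of compact groups, and give a version for proper actions. The surviving motions are the critical points of an invariant $C^{1,1}$ function, even when the momentum level is singular and the Hessian is indefinite. An example shows that, at singular momentum, the bound can fail without ordinary non-degeneracy.
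\vspace{6pt}

\noindent\textit{Keywords:} Symmetry breaking, relative equilibria, singular momentum values
\end{abstract}

\section{Introduction}

The steady motions of a symmetric system come in group orbits. When a small term of lower symmetry is added to the equations, which is called \defn{explicit symmetry breaking}, most motions in such an orbit cease to be steady, and one wants to know how many remain. In a hamiltonian system the unbroken symmetry still has a conserved momentum, so one looks for the survivors on a prescribed momentum level.

Without the momentum constraint this is the classical problem of perturbing a nondegenerate critical manifold \cite{We,ACE}; see \cite{OU} for recent work. When no symmetry is broken, persistence of relative equilibria is studied in \cite{Mo} and, with continuous isotropy, in \cite{LS,MT,MRO}. Symmetry breaking on a momentum level was treated for free torus actions by Grabsi, Montaldi and Ortega \cite{GMO}, and for more general actions by Fontaine and Montaldi \cite{FM}. To our knowledge the latter is the strongest result available.

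We use the setting of \cite{FM}. A \defn{hamiltonian proper $G$-manifold} $(M,\omega,G,\Phi_G)$ is a symplectic manifold with a proper symplectic action of a Lie group $G$ and a coadjoint equivariant momentum map $\Phi_G:M\to\fg^*$. Put $\phi^\xi=\langle\Phi_G,\xi\rangle$. A \defn{relative equilibrium} of $h\in C^\infty(M)^G$ is a pair $(m,\xi)\in M\times\fg$ such that $m$ is critical for $h^\xi=h-\phi^\xi$. Its velocity is $\xi$ and its momentum is $\mu=\Phi_G(m)$. A closed subgroup $H\subset G$ has momentum map $\Phi_H=\Phi_G|_\fh$, and we put $\alpha=\mu|_\fh$. Subscripts denote stabilizers.

\begin{definition}[\cite{FM}]
An \defn{$H$-perturbation} of $h$ is a family $h_\lambda\in C^\infty(M)^H$, jointly smooth in the point and in the small real parameter $\lambda$, with $h_0=h$. Relative equilibria of $h_\lambda$ always refer to the group $H$.
\end{definition}

For $\xi\in\fh$, Theorem 4.5 and Corollary 4.6 of \cite{FM} give at least $\Cat_{H_\mu}(G_\mu/G_m)$ orbits of relative equilibria of $h_\lambda$ in $\Phi_H^{-1}(\alpha)$ near $G_\mu\cdot m$. They assume that $H_\mu$ is co-compact in $G_\mu$ and that the Hessian of $h^\xi$ satisfies a condition called $\alpha$-nondegeneracy. They also assume that $\alpha$ is a regular value of $\Phi_H$ and that
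\begin{equation}\label{R}\tag{R}
G_\mu\subset G_\xi .
\end{equation}
Regularity of $\alpha$ forbids $H$ to have continuous isotropy anywhere on the level set. It excludes, for instance, zero momentum in a mechanical system whenever an unbroken rotation fixes some configuration.

We read two of these hypotheses in the form in which the proof in \cite{FM} uses them. Condition \eqref{R} is stated there for the Lie algebras. Also, $\alpha$-nondegeneracy is stated at the point $m$ alone, but is needed along the whole orbit, because $G_\mu$ need not preserve $\Phi_H^{-1}(\alpha)$. Example \ref{ex:onepoint} shows that the bound is false otherwise.

Section \ref{s:local} contains the analytic tool, an implicit function theorem for a momentum constraint of non-constant rank (Theorem \ref{thm:local}). The difficulty is that the Lagrange multipliers are found by inverting an inertia tensor that degenerates near points of higher isotropy. We show that the inverse is nevertheless bounded on suitable spaces of equivariant Lipschitz maps (Lemma \ref{lem:key}, proved in Section \ref{s:proof}). Section \ref{s:prelim} collects what we need about the linearized flow.

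The main result is Theorem \ref{thm:main} in Section \ref{s:main}. It applies to proper actions and contains the theorem of \cite{FM}, read as above. For compact $G$ it has the following consequence (Corollary \ref{cor:compact}). Put $L=G_\mu\cap G_\xi$. If $(m,\xi)$ is nondegenerate in the usual sense and $\alpha$-nondegenerate along $L\cdot m$, then at least
\[
\Cat_{H\cap L}(L/L_m)
\]
orbits of relative equilibria persist with momentum exactly $\alpha$. Neither regularity of $\alpha$ nor \eqref{R} is assumed, and the Hessian may have any signature. When \eqref{R} holds this is the number in \cite{FM}; without \eqref{R} that number can be too large (Example \ref{ex:R}). Proposition \ref{prop:sharp} shows in what sense the count is optimal. One would like to drop ordinary non-degeneracy as well, since it is not needed at regular values. Theorem \ref{thm:counter} shows that this is impossible.

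\section{Critical points under a singular constraint}\label{s:local}

In this section $K$ is a compact Lie group and $V,E$ are finite dimensional orthogonal representations of $K$. We give $\fk$ an invariant inner product such that $|\zeta v|\le|\zeta||v|$ in both representations.

\subsection{Equivariant Lipschitz maps}

Let $B\subset V$ be a closed ball centred at $0$. Let $\Lip_K(B,E)$ be the Banach space of equivariant Lipschitz maps $u:B\to E$, with norm $\sup|u|+\Lip(u)$. Equivariance along one-parameter subgroups gives
\begin{equation}\label{eq:vert}
|\zeta u(v)|\le \Lip(u)\,|\zeta v|\qquad(\zeta\in\fk,\ v\in B).
\end{equation}
So for $u,u'\in\Lip_K(B,E)$ there is a unique vector $(u\diamond u')(v)\in\fk v$ with
\begin{equation}\label{eq:diamond}
\langle\zeta v,(u\diamond u')(v)\rangle=\langle\zeta u(v),u'(v)\rangle\qquad\text{for all }\zeta\in\fk .
\end{equation}
The map $u\diamond u':B\to V$ is equivariant. The following estimate is proved in Section \ref{s:proof}.

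\begin{lemma}\label{lem:key}
There is a constant $C$, independent of the radius of $B$, such that
\[
\Lip(u\diamond u')\le C\Lip(u)\Lip(u'),
\]
and such that for each $v\in B$ one has $(u\diamond u')(v)=\kappa v$ for some $\kappa\in\fk$ with $|\kappa|\le C\Lip(u)\Lip(u')$.
\end{lemma}

Let $\cY\subset\Lip_K(B,V)$ be the closed subspace of maps with $Y(v)\in\fk v$ for all $v$. These maps vanish at $0$, so we may use $\Lip(Y)$ as the norm on $\cY$. Taking $E=V$ and $u=\mathrm{id}$ in the lemma shows that pointwise orthogonal projection onto $\fk v$ is a bounded operator
\[
\Pi:\Lip_K(B,V)\to\cY,\qquad \Lip(\Pi X)\le C\Lip(X).
\]
It also shows that every $Y\in\cY$ can be written $Y(v)=\kappa(v)v$ with $|\kappa(v)|\le C\Lip(Y)$. For $u\in\Lip_K(B,E)$ put
\[
(Y*u)(v)=\kappa(v)u(v).
\]
By \eqref{eq:vert} this does not depend on the choice of $\kappa(v)$, and hence it is equivariant. With $\delta=\kappa(v)-\kappa(v')$ we have
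\begin{align*}
(Y*u)(v)-(Y*u)(v')&=\delta u(v)+\kappa(v')\bigl(u(v)-u(v')\bigr),\\
\delta v&=Y(v)-Y(v')-\kappa(v')(v-v').
\end{align*}
So \eqref{eq:vert} gives $\Lip(Y*u)\le(1+2C)\Lip(Y)\Lip(u)$. Thus $\diamond$ and $*$ are bounded bilinear maps.

\begin{remark}
The form that sends a tangent vector to a generator of its projection onto $\fk v$ is the mechanical connection, which is singular where the isotropy jumps \cite{LNO}. The lemma implies that it is bounded on each equivariant Lipschitz vector field. For tori this is akin to Stewart's uniform bound for weighted least squares \cite{St}.
\end{remark}

\subsection{Persistence of constrained critical points}

Write $z=(v,u)\in V\times E$. Suppose that we are given, near $0$, a smooth family $F_\lambda$ of invariant functions, an invariant two-form $\Omega$, and a smooth $\fk^*$-valued map $\psi$ with components $\psi^\zeta=\langle\psi,\zeta\rangle$, such that
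\[
\dd\psi^\zeta(z)=\Omega_z(\zeta z,\cdot),\qquad \psi(v,0)=0,\qquad \nabla_uF_0(v,0)=0 .
\]
For each $v$ we wish to solve the Lagrange equations
\begin{equation}\label{eq:local}
\nabla_uF_\lambda(v,u)=\nabla_u\psi^\kappa(v,u),\qquad\psi(v,u)=0
\end{equation}
for $(u,\kappa)\in E\times\fk$. Define linear maps $P_1(z):V\to E$ and $P_2(z):E\to E$ by
$\langle P_1\dot v+P_2\dot u,e\rangle=\Omega_z((\dot v,\dot u),(0,e))$. They are smooth and equivariant in $z$, and
\begin{equation}\label{eq:gradpsi}
\nabla_u\psi^\zeta(z)=P_1(z)\,\zeta v+P_2(z)\,\zeta u .
\end{equation}
Put $P(v)=P_1(v,0)$ and $S(v)=\nabla_u^2F_0(v,0)$. Where $S(v)$ is invertible, the role of the inertia tensor is played by the symmetric form
\[
\II(v)(y,y')=\langle S(v)^{-1}P(v)y,\,P(v)y'\rangle\qquad(y,y'\in V).
\]
Write $V=V^\fk\oplus V'$, where $V^\fk$ is annihilated by $\fk$ and $V'$ is spanned by the vectors $\zeta v$.

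\begin{theorem}\label{thm:local}
Assume that
\begin{enumerate}[label=(\roman*)]
\item $S(0)$ is invertible,
\item $\II(v)$ is nondegenerate on $\fk v$ for every $v$ near $0$,
\item $\II(0)$ is nondegenerate on $V'$.
\end{enumerate}
Then there are a ball $B$, a number $\eps>0$ and a smooth curve $\lambda\mapsto(u_\lambda,Y_\lambda)$ in $\Lip_K(B,E)\times\cY$, vanishing at $\lambda=0$, with the following property. For small $\lambda$, for $v\in B$ and for $|u|,|\kappa|<\eps$, equations \eqref{eq:local} hold if and only if $u=u_\lambda(v)$ and $\kappa v=Y_\lambda(v)$.
\end{theorem}

\begin{proof}
We are free to change the invariant inner product on $V$. By (iii) we may therefore assume that there is an invariant orthogonal splitting $V'=V_+\oplus V_-$ and that $\II(0)=\langle J\cdot,\cdot\rangle$ on $V'$, where $J=\pm1$ on $V_\pm$.

\emph{Step 1: $J$ preserves each space $\fk v$.} It suffices to treat $v=v_++v_-\in V'$. For small $s,t>0$ the point $v_{s,t}=sv_++tv_-$ has isotropy algebra $\fk_v$. By (ii) the quadratic form $\zeta\mapsto\II(v_{s,t})(\zeta v_{s,t},\zeta v_{s,t})$ on $\fk/\fk_v$ is nondegenerate, so its signature $(n_+,n_-)$ does not depend on $(s,t)$. For small $s$ and $t\ll s$ it is positive definite on a complement of $\fk_{v_+}$. Hence $n_+\ge\dim\fk v_+$, and likewise $n_-\ge\dim\fk v_-$. Since $n_++n_-=\dim\fk v$, we obtain
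\[
\fk v=\fk v_+\oplus\fk v_-,\qquad\text{equivalently}\qquad \fk=\fk_{v_-}+\fk_{v_+}.
\]
In particular $J$ is an isometric involution of $\cY$.

A representation has finitely many orbit types, so the pairs $(\fk_{v_-},\fk_{v_+})$ form a compact set of pairs of subspaces. Each $\delta\in\fk$ therefore splits as $\delta_1+\delta_2\in\fk_{v_-}+\fk_{v_+}$ with $|\delta_1|+|\delta_2|\le C'|\delta|$, where $C'$ is independent of $v$. The element $\zeta=\delta_1-\delta_2$ satisfies
\begin{equation}\label{eq:flip}
\zeta v=J\delta v,\qquad|\zeta|\le C'|\delta| .
\end{equation}

\emph{Step 2: existence.} Integrating \eqref{eq:gradpsi} gives $\psi^\zeta(z)=\langle\zeta v,a(z)\rangle+\langle\zeta u,b(z)\rangle$, where
\[
a(z)=\int_0^1P_1(v,tu)^Tu\,\dd t,\qquad b(z)=\int_0^1tP_2(v,tu)^Tu\,\dd t .
\]
For small $(u,Y)\in\Lip_K(B,E)\times\cY$ put
\[
\mathcal F_\lambda(u,Y)=\bigl(\nabla_uF_\lambda-P_1Y-P_2(Y*u),\ \ \Pi a+u\diamond b\bigr)\in\Lip_K(B,E)\times\cY,
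\]
where $\nabla_uF_\lambda$, $P_1$, $P_2$, $a$, $b$ are evaluated at $(v,u(v))$. By \eqref{eq:diamond}, the equation $\mathcal F_\lambda(u,Y)=0$ says that $(u(v),\kappa)$ solves \eqref{eq:local} whenever $\kappa v=Y(v)$. Composition with a smooth map is a smooth operation on Lipschitz maps, by Taylor's formula. As $\Pi$, $\diamond$ and $*$ are bounded, $\mathcal F$ is smooth in $(\lambda,u,Y)$. We have $\mathcal F_0(0,0)=0$ and
\[
D\mathcal F_0(0,0)(u,Y)=(Su-PY,\ \Pi P^Tu).
\]
Regard $\II=P^TS^{-1}P$ as an operator on $V$. After eliminating $u$, this derivative is invertible provided that
\[
Y\longmapsto\Pi\,\II Y=JY+\Pi\,(\II-\II(0))Y
\]
is invertible on $\cY$. If $B$ has radius $\rho$, then $\Lip((\II-\II(0))Y)\le2\rho\Lip(\II)\Lip(Y)$, because both factors vanish at $0$. The bound for $\Pi$ does not depend on $\rho$, so the operator is invertible for small $\rho$. The implicit function theorem now provides $(u_\lambda,Y_\lambda)$.

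\emph{Step 3: uniqueness at each point.} Here $o(1)$ denotes a quantity that becomes uniformly small when we shrink first $\rho$ and $\eps$, and then $\lambda$. Let $(u,\kappa)$ solve \eqref{eq:local} at $v\in B$, with $|u|,|\kappa|<\eps$. Put $\bar u=u_\lambda(v)$. By Lemma \ref{lem:key}, for small $\lambda$ we have $Y_\lambda(v)=\bar\kappa v$ with $|\bar\kappa|<\eps$. Let $\Delta=u-\bar u$ and $\delta=\kappa-\bar\kappa$.

The map $\nabla_u(F_\lambda-\psi^\kappa)(v,\cdot)$ has derivative $S(0)+o(1)$ and vanishes at $u$. Its value at $\bar u$ is $-P_1\delta v-P_2\delta\bar u$, and $|\delta\bar u|\le\Lip(u_\lambda)|\delta v|=o(1)|\delta v|$. Hence
\[
\Delta=S(0)^{-1}P(0)\,\delta v+o(1)|\delta v| .
\]
Choose $\zeta$ as in \eqref{eq:flip}. Then $|\zeta|=o(1)$ and $|\zeta v|=|\delta v|$, so both $\zeta\bar u$ and $\zeta\Delta$ are $o(1)|\delta v|$. Therefore
\begin{align*}
0=\psi^\zeta(v,u)-\psi^\zeta(v,\bar u)
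&=\int_0^1\langle P_1\zeta v+P_2\zeta(\bar u+t\Delta),\Delta\rangle\,\dd t\\
&=\II(0)(J\delta v,\delta v)+o(1)|\delta v|^2=(1+o(1))|\delta v|^2 .
\end{align*}
It follows that $\delta v=0$ and $\Delta=0$.
\end{proof}

\section{Symplectic preliminaries}\label{s:prelim}

We refer to \cite{OR} for slices, invariant tubular neighbourhoods and the basic properties of momentum maps. Put $\Omega=-\omega$, so that $\dd f=\Omega(X_f,\cdot)$ with the conventions of \cite{FM}. We write $y\cdot x=X_{\phi^y}(x)$ for the infinitesimal action of $y\in\fg$. Thus $\ker D\Phi_H(x)$ is the $\Omega$-orthogonal of $\fh\cdot x$.

Let $(m,\xi)$ be a relative equilibrium of $h\in C^\infty(M)^G$. Conservation of momentum gives $\xi\in\fg_\mu$. Every $q\in G_\xi\cdot m$ is a zero of $X_{h^\xi}$. The linearization $A_q$ of this vector field at $q$ is infinitesimally symplectic and conjugate to $A_m$, and
\begin{equation}\label{eq:A}
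D^2h^\xi(q)(w,\cdot)=\Omega(A_qw,\cdot),\qquad A_q(y\cdot q)=[y,\xi]\cdot q\quad(y\in\fg).
\end{equation}
The second identity is obtained by differentiating $X_h(g\cdot q)=(\Ad_g\xi)\cdot(g\cdot q)$ at $g=e$. For large $n$ put $\cN_q=\ker A_q^n$ and $\cR_q=\operatorname{im}A_q^n$. These subspaces of $T_qM$ are complementary and $\Omega$-orthogonal.

The relative equilibrium is \defn{nondegenerate}, in the usual sense, if $D^2h^\xi(m)$ is non-singular on the symplectic slice $\ker D\Phi_G(m)/\fg_\mu\cdot m$. Equivalently, $A_m$ induces an invertible map of that space. We shall only use the following consequence, which says that the Jordan blocks of $A_m$ for the eigenvalue $0$ have size at most two.

\begin{proposition}\label{prop:J}
If $G$ is compact and $(m,\xi)$ is nondegenerate, then
\begin{equation}\label{J}\tag{J}
\ker A_m^3=\ker A_m^2 .
\end{equation}
\end{proposition}

\begin{proof}
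We have $\fg=\fg_\xi\oplus[\xi,\fg]$. By \eqref{eq:A}, $\fg_\xi\cdot m\subset\ker A_m$ and $[\xi,\fg]\cdot m\subset\cR_m$. For $w\in\cN_m$ and $y\in\fg$ we get
\[
\Omega(y\cdot m,A_mw)=-\Omega([y,\xi]\cdot m,w)=0 .
\]
So $A_mw\in\cN_m\cap\ker D\Phi_G(m)$. By non-degeneracy this intersection lies in $\cN_m\cap\fg\cdot m=\fg_\xi\cdot m$. Hence $A_m^2w=0$.
\end{proof}

\section{Symmetry breaking for relative equilibria}\label{s:main}

Throughout this section $(M,\omega,G,\Phi_G)$ is a hamiltonian proper $G$-manifold, $H\subset G$ is a closed subgroup, and $(m,\xi)\in M\times\fh$ is a relative equilibrium of $h\in C^\infty(M)^G$. Note that $\xi\in\fh_\alpha$. We fix an open subgroup $\Gamma$ of $H_\alpha\cap H_\xi$ and denote its Lie algebra by $\fc$.

\subsection{Non-degeneracy condition}

\begin{definition}\label{def:nondeg}
Let $Q$ be a closed $\Gamma$-invariant submanifold of $M$ with
\[
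m\in Q\subset G_\xi\cdot m\cap\Phi_H^{-1}(\alpha).
\]
We call $Q$ \defn{$\alpha$-nondegenerate} if, for every $q\in Q$, the null space of the restriction of $D^2h^\xi(q)$ to $\ker D\Phi_H(q)$ is $T_qQ+\fh_\alpha\cdot q$.
\end{definition}

By \eqref{eq:A} the null space always contains this subspace. For non-compact groups we shall also assume that
\begin{equation}\label{S}\tag{S}
\fh_\alpha=\fc\oplus[\xi,\fh_\alpha].
\end{equation}
This holds automatically if $H_\alpha$ is compact, or if $\xi$ is central in $\fh_\alpha$.

\begin{remark}
Under \eqref{R}, the $\alpha$-nondegeneracy of \cite{FM} at a point $q\in G_\mu\cdot m$ says that the null space is $\fg_\mu\cdot q$. This forces $\fh_\alpha=\fh_\mu\subset\fg_\xi$. So \eqref{S} holds, and Definition \ref{def:nondeg} is satisfied with $\Gamma=H_\mu$ and $Q=G_\mu\cdot m$. Regularity of $\alpha$ gives $\fh_q=0$ on $Q$. The hypotheses of \cite{FM} therefore imply those of Theorem \ref{thm:main} below.
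\end{remark}

Let $\fh=\fa\oplus\fr$, where $\fa$ and $\fr$ are the kernel and the image of a high power of $\ad_\xi|_\fh$. Both are $\Gamma$-invariant, $[\fa,\fr]\subset\fr$, and $\alpha$ vanishes on $\fr\subset[\xi,\fh]$. Condition \eqref{S} says that $\fa\cap\fh_\alpha=\fc$. Define
\[
\Psi=(\Phi_H-\alpha)|_\fa:M\to\fa^*,\qquad\Psi^\eta=\langle\Psi,\eta\rangle .
\]

\begin{lemma}\label{lem:kernel}
Let $Q$ be $\alpha$-nondegenerate and assume \eqref{S}. If $q\in Q$, $w\in T_qM$ and $\zeta\in\fa$ satisfy $A_qw=\zeta\cdot q$ and $D\Psi(q)w=0$, then $w\in T_qQ$ and $\zeta\in\fc_q$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} we have $\fa\cdot q\subset\cN_q$ and $\fr\cdot q\subset\cR_q$. So $w\in\cN_q$, and $w$ is $\Omega$-orthogonal to $\fr\cdot q$. Hence $w\in\ker D\Phi_H(q)$. It is a null vector there, since $D^2h^\xi(q)(w,\cdot)=\dd\phi^\zeta(q)$. Thus
\[
w\in T_qQ+\fh_\alpha\cdot q\subset T_qQ+\cR_q .
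\]
As $T_qQ\subset\ker A_q$, we get $w\in T_qQ$ and $\zeta\cdot q=0$. Finally $\zeta\in\fa\cap\fh_q\subset\fa\cap\fh_\alpha=\fc$.
\end{proof}

\subsection{Persistence of relative equilibria}

A function is of class $C^{1,1}$ if it is differentiable with locally Lipschitz differential.

\begin{theorem}\label{thm:main}
Assume that
\begin{enumerate}[label=(\roman*)]
\item $Q$ is $\alpha$-nondegenerate,
\item $Q/\Gamma$ is compact and \eqref{S} holds,
\item either \eqref{J} holds, or $\fh_q=0$ for all $q\in Q$.
\end{enumerate}
Let $h_\lambda$ be an $H$-perturbation of $h$. Then there are a $\Gamma$-invariant neighbourhood $\cV$ of $Q\times\{\xi\}$ in $M\times\fc$ and, for small $\lambda$, a $\Gamma$-equivariant locally Lipschitz embedding $s_\lambda:Q\to M$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The $\Gamma$-invariant function $f_\lambda=h_\lambda\circ s_\lambda$ is of class $C^{1,1}$. It is smooth if $\fh_q=0$ on $Q$.
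\item A point $x\in M$ has $\Phi_H(x)=\alpha$ and belongs to a relative equilibrium $(x,\xi')\in\cV$ of $h_\lambda$ if and only if $x=s_\lambda(q)$ for a critical point $q$ of $f_\lambda$.
\item On compact subsets of $Q$, the map $s_\lambda$ differs from the inclusion by $O(\lambda)$ in Lipschitz norm, and in (b) one can take $\xi'=\xi+O(\lambda)$.
\end{enumerate}
\end{theorem}

Nothing is lost by taking velocities in $\fc$. Indeed, at momentum $\alpha$ every velocity lies in $\fh_\alpha$. By \eqref{S}, every element of $\fh_\alpha$ near $\xi$ is conjugated into $\fc$ by an element of $H_\alpha$ near the identity.

\begin{proof}
As in \cite{GMO,FM}, we first solve the equations transverse to $Q$. Let $\pi$ be the projection of any $\Gamma$-invariant tubular neighbourhood onto $Q$. For $x$ in this neighbourhood and $\eta\in\fa$, consider the $\Gamma$-invariant system
\begin{equation}\label{eq:global}
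\dd(h_\lambda^\xi-\Psi^\eta)(x)=0\ \text{ on }\ker D\pi(x),\qquad\Psi(x)=0 .
\end{equation}

\emph{Step 1: local form.} Fix $q_0\in Q$ and put $K=\Gamma_{q_0}$ and $W=\ker D\pi(q_0)$. Choose $K$-invariant splittings
\[
T_{q_0}Q=\fc\cdot q_0\oplus V,\qquad\fa=\fk\oplus\fb .
\]
Identify a slice for $\Gamma$ in $Q$ at $q_0$ with a ball in $V$. Near $q_0$, its preimage under $\pi$ has $K$-equivariant coordinates $x=(v,w)\in V\times W$ in which $\pi(v,w)=(v,0)$. Write $\eta=\kappa+\beta\in\fk\oplus\fb$ and $u=(w,\beta)\in E:=W\oplus\fb$, and put
\[
F_\lambda(v,u)=h_\lambda^\xi(x)-\Psi^\beta(x),\qquad\psi(v,u)=\Psi(x)|_\fk .
\]
With the pull-back of $\Omega$ we are in the situation of Section \ref{s:local}, and \eqref{eq:global} becomes \eqref{eq:local}.

\emph{Step 2: the hypotheses of Theorem \ref{thm:local}.} Let $q=(v,0)$, and let $y\in T_qM$ be $\Omega$-orthogonal to $T_qQ$. Identify $E$ with $W^*\oplus\fb^*$. The equation $S(v)(w,\beta)=(\Omega(y,\cdot)|_W,0)$ is then equivalent to
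\begin{equation}\label{eq:solve}
A_qw=y+\beta\cdot q,\qquad D\Psi(q)w=0\ \text{ on }\fb ,
\end{equation}
because $A_qw$ and $\beta\cdot q$ are also $\Omega$-orthogonal to $T_qQ$. At $q_0$ the $\fk$-component of $D\Psi$ vanishes, so the second condition there means $D\Psi(q_0)w=0$. Taking $y=0$ and applying Lemma \ref{lem:kernel}, we see that $S(0)$ is invertible.

Next let $\kappa v$ be a null vector of $\II(v)$ on $\fk v$, and let $(w,\beta)$ solve \eqref{eq:solve} with $y=\kappa\cdot q$. For $\zeta\in\fk$ we have $\dd\Psi^\zeta(q)w=\II(v)(\kappa v,\zeta v)=0$. So Lemma \ref{lem:kernel} gives $\kappa+\beta\in\fc_q=\fk_v$, and hence $\kappa v=0$. This is hypothesis (ii).

If $\fk=0$, hypothesis (iii) is empty. Otherwise \eqref{J} holds. For $\zeta\in\fk$ the function $\Psi^\zeta$ vanishes on $Q$ and has a critical point at $q_0$ with Hessian $\Omega(\zeta\,\cdot,\cdot)$. So $V'$ is $\Omega$-orthogonal to $T_{q_0}Q$. For $y$ in the $\Omega$-orthogonal of $T_{q_0}Q$, let $\Theta y$ be the $w$-component of the solution of \eqref{eq:solve} at $q_0$. The linear map $\Theta$ is $K$-equivariant, and $\II(0)(y,y')=\Omega(y',\Theta y)$ on $V'$.

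Let $y\in V'$ be a null vector of this form. Then $\Theta y$ is $\Omega$-orthogonal to $V'$. It is $\Omega$-orthogonal to $V^\fk$, being a sum of vectors $\zeta w'$ with $\zeta\in\fk$. It is $\Omega$-orthogonal to $\fc\cdot q_0$, since it lies in $\ker D\Psi(q_0)$. Therefore $\Theta^2y$ is defined. Modulo the $A_{q_0}$-invariant subspace $\fa\cdot q_0$, the operator $A_{q_0}$ maps
\[
\Theta^2y\longmapsto\Theta y\longmapsto y\longmapsto0 .
\]
By \eqref{J}, zero is at most a double root of the minimal polynomial of $A_{q_0}$, and the same is true on the quotient. So $y=\zeta\cdot q_0$ for some $\zeta\in\fa$. Since $y$ is tangent to $Q\subset\Phi_H^{-1}(\alpha)$, we have $\zeta\in\fa\cap\fh_\alpha=\fc$. Thus $y\in V\cap\fc\cdot q_0=0$, which proves (iii).

\emph{Step 3: patching.} Theorem \ref{thm:local} now gives a solution $u_\lambda=(w_\lambda,\beta_\lambda)$, $Y_\lambda$ over a closed ball in each slice. By Lemma \ref{lem:key} its multiplier $\eta$ can be chosen uniformly $O(\lambda)$. Since $Q/\Gamma$ is compact, there are finitely many such balls $B_i$ whose interiors meet every $\Gamma$-orbit in $Q$. Extend each solution equivariantly over $\Gamma\cdot B_i$. Let $\cU_i\subset M\times\fa$ be the $\Gamma$-saturation of the set $\{v\in B_i,\ |u|,|\kappa|<\eps_i\}$ on which uniqueness holds.

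For small $\lambda$, the $i$-th solution over the compact set $B_i\cap\Gamma\cdot B_j$ lies in $\cU_j$. So it has the same point $x$, and the same vector $\eta\cdot x$, as the $j$-th solution. We obtain an equivariant locally Lipschitz section $s_\lambda$ of $\pi$, with the estimates in (c). The set $\cU=\bigcup\cU_i$ is a neighbourhood of $Q\times\{0\}$. Over each $q\in Q$, system \eqref{eq:global} has a solution in $\cU$, and all such solutions have $x=s_\lambda(q)$ and the same $\eta\cdot x$.

\emph{Step 4: the function $f_\lambda$.} Let $(x,\eta)\in\cU$ be a solution over $q$. There is $\theta\in T_q^*Q$ with
\begin{equation}\label{eq:theta}
\dd h^\xi_\lambda(x)-\Omega(\eta\cdot x,\cdot)=\theta\circ D\pi(x).
\end{equation}
Since $\Psi\circ s_\lambda=0$ and $\xi\in\fa$, we have $f_\lambda=(h_\lambda^\xi-\Psi^\eta)\circ s_\lambda+\langle\alpha,\xi\rangle$ on all of $Q$, for this fixed $\eta$. As $s_\lambda$ is a Lipschitz section of $\pi$, Taylor's formula gives, in a chart,
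\[
f_\lambda(q')-f_\lambda(q)=\theta(q'-q)+O(|q'-q|^2).
\]
So $\dd f_\lambda(q)=\theta$. Over a slice, $\eta\cdot x=\beta_\lambda(v)\cdot x+(Y_\lambda(v),(Y_\lambda*w_\lambda)(v))$ is Lipschitz in $v$. By \eqref{eq:theta} and equivariance, $f_\lambda$ is $C^{1,1}$. If $\fh_q=0$ on $Q$, then $\fk=0$ and the ordinary implicit function theorem shows that $s_\lambda$ is smooth. This proves (a).

Put $\cV=\{(x,\xi+\eta):(x,\eta)\in\cU,\ \eta\in\fc\}$. A relative equilibrium in $\cV$ with momentum $\alpha$ solves \eqref{eq:global} with $\theta=0$, so it comes from a critical point of $f_\lambda$. Conversely, let $\dd f_\lambda(q)=0$, where we may assume that $q\in B_i$ and $\eta=O(\lambda)$. By \eqref{eq:theta}, $(x,\xi+\eta)$ is a relative equilibrium of $h_\lambda$. So $\Phi_H(x)$ vanishes on $[\xi+\eta,\fr]$, which equals $\fr$ for small $\eta\in\fa$. Together with $\Psi(x)=0$ this gives $\Phi_H(x)=\alpha$. It follows that $\xi+\eta\in\fa\cap\fh_\alpha=\fc$, which proves (b).
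\end{proof}

Recall that $\Cat_\Gamma(Q)$ is the smallest size of a cover of $Q$ by invariant open sets, each of which can be equivariantly deformed within $Q$ into a single orbit. In what follows we count orbits of points of $M$, so different velocities at one point are not counted separately.

\begin{cor}[Persistence of relative equilibria]\label{cor:count}
Under the assumptions of Theorem \ref{thm:main}, for small $\lambda$ the Hamiltonian $h_\lambda$ has at least $\Cat_\Gamma(Q)$ $\Gamma$-orbits of relative equilibria near $Q$ with momentum exactly $\alpha$. Each orbit has a representative at distance $O(\lambda)$ from $Q$ with velocity $\xi+O(\lambda)$.
\end{cor}

\begin{proof}
By the equivariant Lyusternik-Schnirelmann theorem \cite{Ba,ALQ}, an invariant function on a proper $\Gamma$-manifold $Q$ with compact quotient has at least $\Cat_\Gamma(Q)$ critical orbits. Its usual proof applies to $f_\lambda$, because the gradient of $f_\lambda$ for an invariant metric is locally Lipschitz and so has a complete equivariant flow. Indeed, suppose there are finitely many critical orbits. For each $c$ and small $\eps$, the downward flow pushes $\{f_\lambda<c+\eps\}$ into the union of $\{f_\lambda<c-\eps\}$ and one tube around each critical orbit at level $c$. Induction on the level gives the bound.
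\end{proof}

\begin{cor}[Compact groups]\label{cor:compact}
Let $G$ be compact, let $(m,\xi)\in M\times\fh$ be a nondegenerate relative equilibrium, and put $L=G_\mu\cap G_\xi$. Suppose that, for each $q\in L\cdot m$, the null space of $D^2h^\xi(q)$ on $\ker D\Phi_H(q)$ is $(\fl+\fh_\alpha)\cdot q$. Then under any small $H$-perturbation at least $\Cat_{H\cap L}(L/L_m)$ distinct $(H_\alpha\cap H_\xi)$-orbits of relative equilibria persist, with momentum $\alpha$ and velocity $\xi+O(\lambda)$. If \eqref{R} holds, this number is $\Cat_{H_\mu}(G_\mu/G_m)$.
\end{cor}

\begin{proof}
Take $\Gamma=H_\alpha\cap H_\xi$, so that $\Gamma\cap L=H\cap L$. The map $\Phi_G:G_\xi\cdot m\to G_\xi\cdot\mu$ is an equivariant fibration with fibre $L\cdot m$. The preimage of $\Gamma\cdot\mu$ is a compact manifold $Q\cong\Gamma\times_{H\cap L}(L\cdot m)$, and it is $\alpha$-nondegenerate. Theorem \ref{thm:main} applies, by Proposition \ref{prop:J}. The critical $\Gamma$-orbits of $f_\lambda$ correspond bijectively to the critical $(H\cap L)$-orbits of its restriction to $L\cdot m$. These are counted as in Corollary \ref{cor:count}.
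\end{proof}

\begin{example}[Mechanical systems at zero momentum]
Let a compact group $G$ act by isometries on a manifold $X$. Let $h=\frac12|p|^2+U$ on $T^*X$, and let $Q$ be a Morse-Bott critical orbit of the invariant potential $U$, of any index. Here $\mu=\xi=0$. For every closed subgroup $H$, including $G$ itself, we have $\ker D\Phi_H(q)=T_qX\oplus(\fh\cdot q)^\circ$, and the null space of the Hessian on it is $T_qQ$. So every small $H$-perturbation, velocity dependent or not, has at least $\Cat_H(Q)$ orbits of relative equilibria with zero momentum. Zero is a singular value as soon as $H$ has continuous isotropy somewhere in $X$.

For instance, let $X=Q=S^4\subset\CC^2\oplus\R$ and $U=0$, and let $H=S^1\subset SO(5)$ act by scalars on $\CC^2$. Take $h_\lambda=\frac12|p|^2-\lambda\langle p,(iz_1,0,0)\rangle$, and let $\pi$ be the cotangent projection. Minimizing over $p\in(\fh\cdot q)^\circ$ gives
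\[
f_\lambda=-\frac{\lambda^2}{2}\,\frac{|z_1|^2|z_2|^2}{|z_1|^2+|z_2|^2}.
\]
So the function constructed in Theorem \ref{thm:main} need not be $C^2$.
\end{example}

\subsection{Sharpness of the bound}

\begin{proposition}\label{prop:sharp}
In Theorem \ref{thm:main}, let $G$ be compact and $\Gamma=H_\alpha\cap H_\xi$. Suppose that $H_\alpha$ fixes $\xi$, or that $\fh_q=0$ on $Q$, or that $\xi\perp\fg_m$ for an invariant inner product. Then, for small $\lambda$, distinct critical $\Gamma$-orbits of $f_\lambda$ give distinct $H$-orbits of relative equilibria. Moreover, for every $f\in C^\infty(Q)^\Gamma$ there is an $H$-perturbation for which one can take $f_\lambda=h(m)+\lambda f$.
\end{proposition}

In these cases no lower bound valid for all perturbations can exceed the least number of critical orbits of a smooth invariant function on $Q$.

\begin{proof}
Suppose that $g\cdot q=q'$ with $g\in H$ and $q,q'\in Q$. Then $g\in H_\alpha$ and $\Ad_g\xi-\xi\in\fh_{q'}$. Each of the three assumptions gives $g\in\Gamma$; for the third, note that both $\xi$ and $\Ad_g\xi$ are orthogonal to $\fg_{q'}$. In particular $\fh_q\subset\fc$. If $y\in\fh$ and $y\cdot q\in T_qQ$, then $y\in\fh_\alpha$. Its component $y_1\in[\xi,\fh_\alpha]$ has $y_1\cdot q\in\cN_q\cap\cR_q=0$, so $y\in\fc$. Hence $H\times_\Gamma Q\to M$ is an embedding of a compact manifold. The map $[g,q]\mapsto g\cdot s_\lambda(q)$ is close to it in Lipschitz norm, and is therefore injective. This proves the first claim.

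Extend $f$ invariantly to $H\cdot Q$, and then to $\tilde f\in C^\infty(M)^H$ by a tubular projection and a cut-off. Along $Q$, the differential $\dd\tilde f$ vanishes on the sum of $\fc^\perp\cdot q$ and the normal space of $H\cdot Q$, where $\fc^\perp$ is taken in $\fh$. This sum is a $\Gamma$-invariant complement of $T_qQ$, and we choose $\pi$ with fibres tangent to it. For $h_\lambda=h+\lambda\tilde f$, each $(q,0)$ solves \eqref{eq:global}. So $s_\lambda$ is the inclusion.
\end{proof}

In the next two examples $G=SO(3)\times S^1$ acts freely on $T^*G$ by left translations, and $H$ is the circle generated by $(e_3,1)$. Let $(p,I)\in\R^3\times\R$ be the body momentum, and let $n=R^{-1}e_3$, where $R\in SO(3)$ is the attitude. Then $\Phi_H=p\cdot n+I$. We take $m$ in the zero section, so that $\mu=0$ and
\[
\Cat_{H_\mu}(G_\mu/G_m)=\Cat(H\backslash G)=\Cat(SO(3))=4 .
\]

\begin{example}[Without \eqref{R}, the group $G_\mu$ must be replaced by $L$]\label{ex:R}
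Let $h=p_3+I+\frac12(|p|^2+I^2)$, and let $m$ lie over the identity. Then $\xi=(e_3,1)$, and $Q=L\cdot m$ is the two-torus $\{n=e_3\}$ in the zero section. The quadratic part of $h^\xi$ along $Q$ is $-p_1n_1-p_2n_2+\frac12(|p|^2+I^2)$. On $p_3+I=0$ it is nondegenerate in $(n_1,n_2,p)$, so $Q$ is $\alpha$-nondegenerate. At no other point of the zero section is $X_h$ tangent to the $H$-orbit. Since $Q/H$ is a circle, Proposition \ref{prop:sharp} gives a perturbation with only two orbits of relative equilibria of momentum $0$ near $G_\mu\cdot m$.
\end{example}

\begin{example}[Non-degeneracy at one point is not enough]\label{ex:onepoint}
Let $U$ be a smooth function on $H\backslash G$, and let
\[
h_\lambda=\tfrac12\bigl(p_1^2+p_2^2+(p_3+I)^2\bigr)+\lambda p_3+\lambda^2U .
\]
Now $\xi=0$, so \eqref{R} holds. Where $n\ne e_3$, the form $h_0$ is positive definite on the hyperplane $I=-p\cdot n$. So all the hypotheses of \cite{FM} hold at such a point $m$.

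Let $\lambda\ne0$. The restriction of $h_\lambda$ to that hyperplane has no critical point if $n=e_3$. Otherwise it has exactly one, with value
\[
\lambda^2\bigl(U-\chi(n_3)\bigr),\qquad\chi(x)=\frac{2-x^2}{2(1-x)^2},\qquad\chi'(x)=\frac{2-x}{(1-x)^3}>0 .
\]
On $\{n\ne e_3\}\subset H\backslash G$, the critical set of $\chi(n_3)$ is the Morse-Bott circle $\{n=-e_3\}$. Take for $U$ a small multiple of the cosine of an angle along this circle, cut off away from the circle. Then $h_\lambda$ has exactly two orbits of relative equilibria on the whole level $\Phi_H^{-1}(0)$, rather than four.
\end{example}

\subsection{A counterexample at a degenerate relative equilibrium}

We now show that assumption (iii) of Theorem \ref{thm:main} cannot be omitted, even when $G$ is compact and \eqref{R} holds.

\begin{theorem}\label{thm:counter}
There are a compact group $G$, a torus $H\subset G$ and an equilibrium $m$ with $\mu=\xi=0$ with the following properties. The orbit $Q=G\cdot m$ is $\alpha$-nondegenerate and $\Cat_H(Q)\ge3$. Some $H$-perturbation has, for every small $\lambda\ne0$, exactly two $H$-orbits of relative equilibria with momentum $0$ in a fixed neighbourhood of $Q$.
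\end{theorem}

\begin{proof}
\emph{Step 1: the system.} Write the elements of $\mathfrak u(2)$ as
\[
i\begin{pmatrix}b&\bar c\\ c&b+\kappa\end{pmatrix},\qquad b,\kappa\in\R,\quad c\in\CC .
\]
Let $K=\{\operatorname{diag}(1,e^{is})\}$ act on $\CC$ with weight one, and scale the symplectic form of $\CC$ so that the momentum is $\frac14|\nu|^2$. Reducing $T^*U(2)\times\CC$ by $K$ at zero gives the hamiltonian $U(2)$-manifold
\[
M_1=U(2)\times_K(\R\times\CC\times\CC),\qquad\phi^y([g,r,p,\nu])=rb+\re(\bar pc)+\tfrac14\kappa|\nu|^2 .
\]
Here $(b,c,\kappa)$ are the coordinates of $g^{-1}yg$, and $K$ acts with weight one on $p$ and $\nu$. Let $G=U(2)\times U(2)$ act on $M=M_1\times T^*S^3$. With $p'$ the covector in the second factor, put
\[
h=\tfrac12r^2+\re(\bar p\nu)+\tfrac12|p'|^2 .
\]
The zero section $Q=S^3\times S^3$ is an orbit of equilibria with momentum $0$. Let $H$ be generated by the circle $K\times\{1\}$ and the diagonal circle of scalars. Write $(z_1,z_2)=ge_1$ and $t=|z_2|^2$. The components of $\Phi_H$ are
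\[
\phi_1=rt+\re(\bar pc)+\tfrac14(1-2t)|\nu|^2,\qquad\phi_2=r+p'(Z),
\]
where $c=c(g)$ satisfies $|c|^2=t(1-t)$, and $Z$ is the unit Hopf vector field.

The Hessian of $h$ is nondegenerate on the fibres of $M\to Q$. On the linear part of $\eta\phi_1+\eta'\phi_2$, its dual form takes the value $(\eta t+\eta')^2+\eta'^2$, which is positive unless that linear part is zero. So the Hessian is nondegenerate on the common kernel of these linear parts, and $Q$ is $\alpha$-nondegenerate.

The quotient $\cD=Q/H$ is the unit disc bundle of a Hopf line bundle over $S^2$, and $t=1-|e|^2$ for $e\in\cD$. The boundary $\partial\cD\cong S^3$ is the image of the fixed set of $K\times\{1\}$, and equivariant homotopies preserve that set. Suppose that $\Cat_H(Q)\le2$, and shrink a corresponding cover to a closed one. It descends to a cover of $\cD/\partial\cD=\CC P^2$ by two closed sets, each contractible in $\CC P^2$. This contradicts the existence of a non-zero cup square. So $\Cat_H(Q)\ge3$.

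\emph{Step 2: the perturbation.} For smooth functions $a,U$ on $\cD$, consider
\[
\tilde h=h-\tfrac12ar+\tfrac1{16}a^2-\tfrac14U .
\]
Its relative equilibria of momentum $0$ come from the critical points of $\tilde h-\eta\phi_1-\eta'\phi_2$ on $M\times\R^2$. For fixed $(q,\eta)\in Q\times\R$, this is a nondegenerate quadratic polynomial in $(r,p,\nu,p',\eta')$. At its critical point $\nu=\eta c$ and $|p'|=\frac12|\eta t+\frac a2|$, and its value is $-\frac14F$, where
\[
F=t\,(k\eta^3+t\eta^2+a\eta)+U,\qquad k=(1-t)(1-2t).
\]
So we must count critical points of $F$ on $Q\times\R$. For small $a$, those that give points in a fixed small neighbourhood of $Q$ satisfy
\begin{equation}\label{eq:E0}
t|\eta|\le\tfrac1{300}.
\end{equation}
At $t=0$ we obtain one $H$-orbit in $M$ for each critical point of $U|_{\partial\cD}$. At $t>0$ the equations are
\begin{gather}
3k\eta^2+2t\eta+a=0,\label{eq:E1}\\
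-(2-3t)\eta^3\,\dd t+t\eta\,\dd a+\dd U=0\quad\text{on }\cD,\label{eq:E2}
\end{gather}
where the first has been used to simplify the second.

Choose a smooth section $\tau$ of the line bundle with $|\tau|<1$ except at two points $x_0,x_1\in S^2$, near which $|\tau|^2=1-|z|^2$ in a local coordinate $z\in\CC$. Near $\tau(x_j)$ we use the coordinates $(z,w,t)$ on $\cD$, where $w=\arg(e/\tau)$, and we put $N=|z|^2+w^2$. Choose $U_1\in C^\infty(\cD)$ equal to $N^3$ near $\tau(x_0)$ and to $1-N^3$ near $\tau(x_1)$, whose restrictions to the spheres $\partial\cD$ and $\tau(S^2)$ have no other critical points. This is possible because the two spheres meet only at these two points. Put
\[
a=\eps\ell^2,\qquad\ell=|e-\tau|,\qquad U=\eps'U_1,\qquad0<\eps\le\tfrac1{100},\quad\eps'>0 .
\]
There are then exactly two orbits with $t=0$, and both lie in $Q$.

\emph{Step 3: if \eqref{eq:E0}--\eqref{eq:E2} hold with $t>0$, and $\dd U$ vanishes on the tangent space to the fibre of $\cD$ at that point, then $\eta=\ell=0$.} If $\eta=0$, this follows from \eqref{eq:E1}. Suppose that $\eta\ne0$. The fibre part of \eqref{eq:E2} reads
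\[
\tau-e=\frac{(2-3t)\eta^2}{\eps t}\,e .
\]
For $t\le\frac23$ this gives $\ell=|\tau|-|e|\le t$, and for $t>\frac23$ we have $\ell\le2$. So $\ell\le3t$ in all cases.

If $3|\eta|\le t$, then \eqref{eq:E1} and $|k|\le1$ give $t|\eta|\le\eps\ell^2$. Hence $\ell\le2\eps\ell^4/t^3\le54\eps\ell$, so $\ell=0$ and $\eta=0$, a contradiction. If $3|\eta|>t$, then \eqref{eq:E0} gives $t<\frac1{10}$. Hence $\ell\ge\eta^2/(\eps t)\ge t/(9\eps)>3t$, again a contradiction.

\emph{Step 4: for small $\eps'$, locally uniformly in $\eps$, there is no solution of \eqref{eq:E0}--\eqref{eq:E2} with $t>0$.} Otherwise take a sequence of solutions with $\eps'\to0$ and with $\eps$ tending to a positive limit. The values of $\eta$ are bounded, by \eqref{eq:E1} for $t\le\frac1{10}$ and by \eqref{eq:E0} otherwise. So we may assume that $(e,\eta)$ converges. In the limit $\eta=\ell=0$. This follows from Step 3, applied with $U=0$, if the limit has $t>0$, and from \eqref{eq:E1} if it has $t=0$.

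Suppose that the limit has $t>0$. Then $|\eta|\asymp\ell^2$ by \eqref{eq:E1}. The fibre part of \eqref{eq:E2} gives $\ell^3=O(\ell^6+\eps')$, so $|\eta|^3=O(\eps'^2)$. In a unitary trivialization, choose a vector field $\Xi$ that moves the base point and keeps $e-\tau$ fixed, with $\Xi U_1\ne0$ at the limit. As $\Xi a=0$, equation \eqref{eq:E2} gives $\eps'\,\Xi U_1=O(\eps'^2)$, which is impossible.

Suppose that the limit is $\tau(x_j)$. If $w=0$, then Step 3 applies and gives $\eta=\ell=0$. Then \eqref{eq:E2} gives $z=0$, so $t=0$, which is excluded. Thus $w\ne0$. Since
\[
a=\eps\bigl(|e|^2+|\tau|^2-2|e||\tau|\cos w\bigr),
\]
the $w$-component of \eqref{eq:E2} gives $t|\eta|\asymp\eps'N^2$. The $z$-component is
\[
\Bigl(t\eta\,\frac{\partial a}{\partial|z|^2}\pm3\eps'N^2\Bigr)z=0 .
\]
As $\partial a/\partial|z|^2\to0$, we get $z=0$, and so $t|\eta|=O(\eps'w^4)$. But \eqref{eq:E1} gives $2t|\eta|\ge a\ge\eps|\tau|^2\sin^2w$, which is a contradiction.

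To finish, take $\eps=\lambda^2$. Take for $\eps'$ a smooth function of $\lambda$ that vanishes at $0$ and, for $\lambda\ne0$, is positive and below the threshold of Step 4. Then $h_\lambda=\tilde h$ is the required perturbation.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{s:proof}

We return to the notation of Section \ref{s:local}. The proof compares each point with a nearest point on an orbit of lower dimension. If $\fk v\ne0$, let $r(v)$ be the distance from $v$ to the closed cone $\{v'\in V:\dim\fk v'<\dim\fk v\}$. A nearest point $v'$ of this cone satisfies $|v'|\le|v|$.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that $|\zeta v|\ge c\,r(v)|\zeta|$ whenever $\fk v\ne0$ and $\zeta\perp\fk_v$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fk$, the case $\fk=0$ being empty. The inequality is unchanged by scaling, by the action of $K$ and by translations along $V^\fk$. By compactness it suffices to prove it near each unit vector $p\perp V^\fk$. Note that $\dim\fk_p<\dim\fk$. After acting by $K$, we may assume that $v=p+y$ with $y$ small in $N=(\fk p)^\perp$. In particular $r(v)\le|v|\le2$.

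Write $\zeta=\zeta'+\zeta''$ with $\zeta'\in\fk_p$ and $\zeta''\perp\fk_p$. Then $\zeta v=\zeta'y+\zeta''p+\zeta''y$, and the first two terms are orthogonal. So for small $y$
\[
|\zeta v|\ge c_1\bigl(|\zeta'y|+|\zeta''|\bigr).
\]
In particular $\fk_v=(\fk_p)_y$, and $\zeta\perp\fk_v$ implies $\zeta'\perp(\fk_p)_y$. If $\fk_py=0$, then $\zeta'=0$ and we are done. Otherwise the induction hypothesis, for $K_p$ acting on $N$, gives $y'\in N$ with $\dim(\fk_p)_{y'}>\dim\fk_v$ and $|\zeta'y|\ge c_2|y-y'||\zeta'|$. Since $\fk_{p+y'}\supset(\fk_p)_{y'}$, we have $r(v)\le|y-y'|$, and the inequality follows.
\end{proof}

We now prove Lemma \ref{lem:key}. By bilinearity we may assume that $\Lip(u),\Lip(u')\le1$. Put $Y=u\diamond u'$. Call a point $v'\in B$ \emph{$\Lambda$-good} if
\[
Y(v')=\kappa'v'\ \text{ for some }|\kappa'|\le\Lambda,\qquad\text{and}\qquad|\zeta Y(v')|\le\Lambda|\zeta v'|\ \text{ for all }\zeta\in\fk .
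\]
Let $v'$ be $\Lambda$-good, let $v\in B$, and put $r=|v-v'|$. Let $\delta\in\fk$ be any element with $Y(v)=(\kappa'+\delta)v$. Using \eqref{eq:diamond} at both points, and then the skew-symmetry of $\delta$, we find
\begin{align*}
|\delta v|^2&=\bigl[\langle\delta u(v),u'(v)\rangle-\langle\delta u(v'),u'(v')\rangle\bigr]+\bigl[\langle\delta v',\kappa'v'\rangle-\langle\delta v,\kappa'v\rangle\bigr]\\
&=\langle\delta u(v),u'(v)-u'(v')\rangle-\langle u(v)-u(v'),\delta u'(v')\rangle\\
&\qquad+\langle\delta v,\kappa'(v'-v)\rangle-\langle v'-v,\delta Y(v')\rangle .
\end{align*}
By \eqref{eq:vert} this is at most $(1+\Lambda)r(|\delta v|+|\delta v'|)$. Hence
\begin{equation}\label{eq:two}
|\delta v|^2\le(1+\Lambda)\,r\,\bigl(2|\delta v|+r|\delta|\bigr).
\end{equation}

We claim that every $v\in B$ with $\dim\fk v\le d$ is $\Lambda_d$-good, for a constant $\Lambda_d$ depending only on $d$ and $c$. For $d=0$ we have $Y(v)=0$ and take $\Lambda_0=0$. Let $\dim\fk v=d>0$ and $\Lambda=\Lambda_{d-1}$. Let $v'\in B$ be a nearest point with an orbit of lower dimension, so that $r=r(v)$. Choose $\delta\perp\fk_v$. Lemma \ref{lem:gap} gives $r|\delta|\le|\delta v|/c$, so \eqref{eq:two} yields
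\[
|\delta v|\le C_1r,\qquad|\delta|\le C_1/c,\qquad\text{where }C_1=(1+\Lambda)(2+1/c).
\]
This bounds $\kappa'+\delta$, and shows that $|Y(v)-Y(v')|\le(C_1+\Lambda)r$. For $\zeta\perp\fk_v$, a second use of Lemma \ref{lem:gap} gives
\[
|\zeta Y(v)|\le\Lambda|\zeta v'|+(C_1+\Lambda)r|\zeta|\le\Lambda|\zeta v|+(C_1+2\Lambda)r|\zeta|\le\Bigl(\Lambda+\frac{C_1+2\Lambda}{c}\Bigr)|\zeta v| .
\]
The algebra $\fk_v$ annihilates both $v$ and $Y(v)$, so the resulting bound holds for every $\zeta\in\fk$. This proves the claim.

Thus all points of $B$ are $\Lambda$-good, with $\Lambda=\Lambda_{\dim\fk}$ independent of the radius of $B$. This is the second assertion of the lemma. For the first, write $Y(v)=\kappa v$ and $Y(v')=\kappa'v'$ at two arbitrary points, with $|\kappa|,|\kappa'|\le\Lambda$. Apply \eqref{eq:two} to $\delta=\kappa-\kappa'$. Since $|\delta|\le2\Lambda$, it gives $|\delta v|\le3(1+\Lambda)r$, and therefore
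\[
|Y(v)-Y(v')|\le|\delta v|+\Lambda r\le(3+4\Lambda)\,|v-v'| .
\]
This completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{ACE} A.~Ambrosetti, V.~Coti Zelati and I.~Ekeland, Symmetry breaking in Hamiltonian systems, \emph{J. Differential Equations} 67 (1987).

\bibitem{ALQ} R.~Ayala, F.~F.~Lasheras and A.~Quintero, The equivariant category of proper $G$-spaces, \emph{Rocky Mountain J. Math.} 31 (2001).

\bibitem{Ba} T.~Bartsch, \emph{Topological Methods for Variational Problems with Symmetries}, Lecture Notes in Math. 1560, Springer (1993).

\bibitem{FM} M.~Fontaine and J.~Montaldi, Persistence of stationary motion under explicit symmetry breaking perturbation, \emph{Nonlinearity} 32 (2019). Numbering as in arXiv:1712.05943.

\bibitem{GMO} F.~Grabsi, J.~Montaldi and J.-P.~Ortega, Bifurcation and forced symmetry breaking in Hamiltonian systems, \emph{C. R. Acad. Sci. Paris, Ser. I} 338 (2004).

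\bibitem{LS} E.~Lerman and S.~F.~Singer, Stability and persistence of relative equilibria at singular values of the moment map, \emph{Nonlinearity} 11 (1998).

\bibitem{LNO} D.~Lewis, N.~Nigam and P.~Olver, Connections for general group actions, arXiv:math/0309234.

\bibitem{Mo} J.~Montaldi, Persistence and stability of relative equilibria, \emph{Nonlinearity} 10 (1997).

\bibitem{MRO} J.~Montaldi and M.~Rodr\'iguez-Olmos, Hamiltonian relative equilibria with continuous isotropy, arXiv:1509.04961.

\bibitem{MT} J.~Montaldi and T.~Tokieda, Openness of momentum maps and persistence of extremal relative equilibria, \emph{Topology} 42 (2003).

\bibitem{OR} J.-P.~Ortega and T.~S.~Ratiu, \emph{Momentum Maps and Hamiltonian Reduction}, Progress in Math. 222, Birkh\"auser (2004).

\bibitem{OU} R.~Ortega and A.~J.~Ure\~na, $C^1$ perturbations of a continuum of critical points, arXiv:2509.10457.

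\bibitem{St} G.~W.~Stewart, On scaled projections and pseudoinverses, \emph{Linear Algebra Appl.} 112 (1989).

\bibitem{We} A.~Weinstein, Bifurcations and Hamilton's principle, \emph{Math. Z.} 159 (1978).

\end{thebibliography}
\end{document}
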